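\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\head}[1]{\smallskip\noindent{\em #1}}

\title{A Short Proof of the Complexity of Partial-observation\\
Stochastic Parity Games With Finite-memory Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic parity games in which player~1 observes the state partially
and player~2 observes it exactly. Chatterjee, Doyen, Nain, and Vardi proved that
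the existence of a finite-memory strategy winning with probability~1 (resp.\
positive probability) is EXPTIME-complete, and that exponential memory is enough.
Their proof passes through three-player games, alternating tree automata,
determinization, and parity games. We give a direct proof of both upper bounds
that needs none of these. A winning strategy is certified by a finite set of rank
vectors, a lexicographic exchange argument shrinks the set to exponential size,
and a single greatest fixpoint finds it. Almost-sure and positive winning are
treated together.
\end{abstract}

\section{Introduction}

\noindent{\em Games with partial observation.}
A controller that reads imprecise sensors, and that faces both an adversary and
random events, is modeled by a partial-observation stochastic game on a finite
graph. Player~1, the controller, sees only an observation of each state.
Player~2 sees everything. The specification is a parity objective, the usual
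normal form for $\omega$-regular properties. \emph{Qualitative analysis} asks
whether player~1 can satisfy it with probability~1 (\emph{almost-sure winning})
or with nonzero probability (\emph{positive winning}).

\head{Previous results.}
For unrestricted strategies both questions are undecidable~\cite{BBG08}.
For finite-memory strategies, Nain and Vardi placed them in
2EXPTIME~\cite{NV13}. Chatterjee, Doyen, Nain, and Vardi~\cite{CDNV14} then
proved EXPTIME-completeness and an exponential bound on memory. They replace each
probabilistic state by a gadget adapted from~\cite{CJH03}, which yields a
three-player game, and translate that game into an alternating parity tree
automaton. Both exponential bounds come from the emptiness test for such
automata~\cite{MS95}, which relies on determinization of $\omega$-automata and on
the theory of parity games. Positive winning requires a second gadget, whose
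correctness proof is omitted there.

\head{Our contributions.}
We reprove the main theorem of~\cite{CDNV14} in full
(Theorem~\ref{thm:main}). For a game $G$ with $n$ states and $d$ priorities, we
obtain memory $2^{O(nd\log n)}$ and time $2^{O(n^2d^2\log n)}\cdot|G|^{O(1)}$ for
both winning modes. The upper bounds are proved from the definitions. The only
result we import is the classical EXPTIME-hardness of safety games with partial
observation, which gives the lower bound.

\head{Technical contribution.}
Fixing a finite-memory strategy leaves a finite Markov decision process (MDP).
The strategy wins exactly when the vertices of this MDP can be ranked so that
certain local comparisons hold. Each memory value thus carries a vector of ranks,
and we would like to merge memory values whose vectors are ordered alike. The
difficulty is that merging may raise some ranks. We therefore also list the ranks
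by age, oldest first, and merge towards the lexicographically least list. A rank
can then rise only when an older one falls, and this turns out to be harmless
(Lemma~\ref{lem:cycle}). After merging, the ranks are exponentially bounded, so
an algorithm can inspect all rank vectors.

\head{Related works.}
Several ingredients are borrowed. Our rankings are a variant of progress
measures~\cite{Jur00} and of the known rankings for almost-sure parity
(see~\cite{CP19} and its references). Lemma~\ref{lem:peel} is the classical
algorithm for almost-sure B\"uchi objectives in MDPs~\cite{CY95,dA97}.
For games without player~2, Chatterjee, Chmel\'ik, and Tracol~\cite{CCT13} also
merge memory values, by letting the merged value randomize over the original
actions. Searching through bounded ranks is the method of Safraless decision
procedures~\cite{KV05} and bounded synthesis~\cite{SF07}, where the bound itself
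is still derived from determinization.

Lists ordered by age descend from appearance records~\cite{GH82}. Our update
rule, and the observation that a position in the list eventually stabilizes, are
those of the determinization constructions of Piterman~\cite{Pit07} and
Schewe~\cite{Sch09}; see also~\cite{LP19}. Choosing a representative of least
rank is familiar from proofs of memoryless determinacy~\cite{EJ91}. What we have
not seen elsewhere is the use of such lists to choose among the rank vectors of a
given strategy, which bounds the memory with no automaton and no auxiliary game.

\head{Summary and discussion.}
Table~\ref{tab:compare} sets the two proofs side by side. Probability appears
only in Section~\ref{sec:games}, and the exponential bound of
Section~\ref{sec:solve} is a statement about comparisons between integers.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
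Task & Proof in~\cite{CDNV14} & This proof\\
\hline\hline
Removing probability & Gadgets, three-player games & Rankings (Lemma~\ref{lem:key})\\
\hline
Bounding memory & Tree automata, determinization, & Least representatives\\
 & memoryless determinacy & (Lemma~\ref{lem:cycle}, Theorem~\ref{thm:small})\\
\hline
Deciding the winner & Solving a parity game & One greatest fixpoint\\
\hline
\end{tabular}
\end{center}
\caption{The tools used for the upper bounds.}\label{tab:compare}
\end{table}

\section{Partial-observation Stochastic Parity Games}\label{sec:games}

The proof has two steps.
\begin{enumerate}
\item Player~1 wins with finite memory if and only if there is a
\emph{certificate}, a finite set of rank vectors with a local closure property.
\item If there is a certificate, then there is one with exponentially many
vectors and exponentially bounded entries.
\end{enumerate}
This section carries out the first step, and Section~\ref{sec:solve} the second.

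\subsection{Basic definitions}

\head{Games.}
A \emph{game} $G=(S,s_0,A,\Delta,\Obs,\obs,p)$ has finite sets $S$ of states,
$A$ of actions, and $\Obs$ of observations, an initial state $s_0$, an
observation map $\obs:S\to\Obs$, and a priority map $p:S\to\Nat$. For each state
$s$ and action $a$, the set $\Delta(s,a)$ is a finite nonempty set of probability
distributions on $S$. In state $s$, player~1 selects an action $a$, player~2
selects $\mu\in\Delta(s,a)$, and the next state is drawn from $\mu$. A play
satisfies the \emph{parity objective} if the least priority that it sees
infinitely often is even. We write $n=|S|$, and $d\le n$ for the number of
distinct priorities.

\head{Strategies and winning modes.}
A \emph{finite-memory strategy} of player~1 is a tuple
$\sigma=(M,m_0,\act,\upd)$ with a finite memory set $M$, an initial value
$m_0\in M$, and maps $\act:M\times\Obs\to A$ and $\upd:M\times\Obs\to M$. With
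memory $m$, in a state with observation $o$, it plays $\act(m,o)$ and changes its
memory to $\upd(m,o)$. Strategies of player~2 may depend on the whole history.
The strategy $\sigma$ is \emph{almost-sure winning} (resp.\ \emph{positive
winning}) if the parity objective has probability~$1$ (resp.\ nonzero
probability) against each strategy of player~2. From now on one of the two
\emph{modes} is fixed, and ``winning'' refers to it.

\head{The MDP of a strategy.}
An \emph{MDP} is a finite set $V$ of vertices, each with a priority and a finite
nonempty set of \emph{choices}. A choice is a distribution on $V$, and the
vertices in its support are its \emph{successors}. All choices are made by
player~2. A vertex is \emph{winning} if, starting there, the parity objective has
probability~$1$ (resp.\ nonzero probability) against each of her strategies.

A strategy $\sigma$ defines an MDP $G_\sigma$ on $S\times M$. Let $o=\obs(s)$.
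The vertex $(s,m)$ has priority $p(s)$, and for each $\mu\in\Delta(s,\act(m,o))$
it has a choice that leads to $(t,\upd(m,o))$ with probability $\mu(t)$. The
memory is determined by the history, so $\sigma$ is winning if and only if
$(s_0,m_0)$ is winning in $G_\sigma$.

\head{Fair plays.}
A play of an MDP is \emph{fair} if every successor of a choice made infinitely
often is visited infinitely often. Under any strategy almost all plays are fair.
Indeed, if $w$ is a successor of $\mu$, then the probability of making the choice
$\mu$ a further $j$ times after a given step, without moving to $w$, is at most
$(1-\mu(w))^j$.

\begin{remark}[The turn-based model]\label{rem:model}
The games of~\cite{CDNV14} are a special case. At a player-1 state,
$\Delta(s,a)$ consists of one Dirac distribution. At a player-2 state it consists
of one Dirac distribution per outgoing edge, and at a probabilistic state it
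consists of the given distribution; in these two cases $a$ is ignored. The
strategies of~\cite{CDNV14} compute the action from the updated memory alone.
They are strategies in our sense, and ours take that form if the action is stored
in the memory, at the cost of a factor $|A|$. As in~\cite{CDNV14}, player~1 uses
pure strategies. It makes no difference below whether player~2 may randomize.
\end{remark}

\subsection{Reduction of winning strategies to certificates}

\head{Rankings.}
Let $\Ninf=\Nat\cup\{\infty\}$, and consider an MDP and a function
$r:V\to\Ninf$. A choice at $v$ \emph{lowers} $r$ if some successor $w$ has
$r(w)<r(v)$, and \emph{raises} $r$ if some successor $w$ has $r(w)>r(v)$. It may
do both. Let $Q$ consist of the odd priorities that occur and one more
index~$\star$. Given functions $r_q:V\to\Ninf$ for $q\in Q$, call $v$ \emph{live}
if $r_\star(v)<\infty$. The functions form a \emph{ranking} if every choice $\mu$
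at every live vertex $v$ satisfies the following.
\begin{description}
\item[(R1)] \emph{Almost-sure mode:} $\mu$ does not raise $r_\star$.\\
\emph{Positive mode:} $\mu$ lowers $r_\star$ or does not raise it.
\item[(R2)] For each odd priority $q\le p(v)$, either $\mu$ lowers $r_q$, or
$\mu$ does not raise $r_q$ and $p(v)\ne q$.
\end{description}
The rank $r_\star$ keeps the play among live vertices, and $r_q$ prevents $q$
from being the least recurring priority. The next lemma constructs both kinds of
rank.

\begin{lemma}\label{lem:peel}
For all sets $X,B$ of vertices of an MDP, there are a function $r:V\to\Ninf$ and
a memoryless strategy $\tau$ such that the set $U=r^{-1}(\infty)$ is contained in
$X$ and the following hold.
\begin{enumerate}
\item[(a)] Each choice at a vertex $v\in X\setminus U$ either lowers $r$, or does
not raise $r$ and $v\notin B$.
\item[(b)] From each vertex of $U$, the strategy $\tau$ stays in $U$ and almost
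surely visits $B$ infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=0$ outside $X$, and start with $U=X$. Call a choice \emph{internal} if all
its successors are in the current set $U$. In round $i=1,2,\dots$, select a
vertex of $U$ that has no internal choice. If there is none, select all vertices
of $U$ from which no path of internal choices leads to $B$ (a path may have
length zero). Give the selected vertices rank $i$ and remove them from $U$. Stop
when nothing is selected, and put $r=\infty$ on what remains.

Let $v$ be selected in round $i$. A choice at $v$ that is not internal lowers
$r$. An internal choice exists only in the second kind of round. In that case
$v\notin B$, and all successors of the choice are selected along with $v$. This
proves~(a).

In the final set $U$, each vertex has an internal choice and a path of internal
choices to $B$. Let $\tau$ make any internal choice in $U\cap B$, and the first
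choice of a shortest such path in $U\setminus B$. In a fair play of $\tau$ from
$U$, a vertex nearest to $B$ among those visited infinitely often must lie in
$B$. This proves~(b).
\end{proof}

\head{The key lemma.}
Rankings characterize winning in both modes. We prove the two implications
separately.

\begin{lemma}\label{lem:key}
Let $v_0$ be a vertex of an MDP.
\begin{enumerate}
\item If $v_0$ is live in some ranking, then $v_0$ is winning.
\item If $v_0$ is winning, then $v_0$ is live in some ranking.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 1]
We first show that a fair play that eventually stays among live vertices
satisfies the objective. Suppose that its least recurring priority $q$ is odd.
Pass to a suffix in which every vertex, and every choice made, occurs infinitely
often, and let $u$ be the least value of $r_q$ on this suffix. By fairness, a
choice made in the suffix at a vertex with $r_q=u$ does not lower $r_q$. By~(R2),
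that vertex does not have priority $q$, and the next vertex again has $r_q=u$.
So $q$ never occurs again, a contradiction.

Now fix a strategy of player~2. In the almost-sure mode, (R1) keeps every play
from $v_0$ among live vertices, and we are done. In the positive mode, among the
histories of nonzero probability take one, $h$, whose last vertex has the least
value $u$ of $r_\star$. Then $u\le r_\star(v_0)<\infty$. By minimality, a choice
made with nonzero probability after $h$ does not lower $r_\star$. By~(R1) it does
not raise $r_\star$, so the next vertex has $r_\star=u$ and the argument repeats.
Hence almost all plays extending $h$ remain among live vertices, and the
objective has nonzero probability.
\end{proof}

\begin{proof}[Proof of part 2]
For each odd priority $q$, apply Lemma~\ref{lem:peel} with
$X=\{v\mid p(v)\ge q\}$ and $B=\{v\mid p(v)=q\}$, obtaining $r_q$, $\tau_q$, and
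$U_q$. Let $Z=\bigcup_q U_q$. By~(a), condition (R2) holds outside $Z$. By~(b),
from any vertex of $Z$ player~2 can make the objective fail almost surely. It
remains to find a function $r_\star$ that satisfies~(R1), is finite at $v_0$, and
is infinite on $Z$.

In the almost-sure mode, put $r_\star(v)=\infty$ if there is a path from $v$ to
$Z$, and $r_\star(v)=0$ otherwise. Then (R1) holds. Also $r_\star(v_0)=0$, since
otherwise player~2 could reach $Z$ with nonzero probability.

In the positive mode, take $r_\star$ from Lemma~\ref{lem:peel} with $X=V$ and
$B=Z$. Then (a) gives~(R1). By~(b) we have $r_\star(v_0)<\infty$, since otherwise
player~2 could reach $Z$ almost surely. Finally, if $Z\neq\emptyset$, let $v$
minimize $r_\star$ on $Z$, say $v\in U_q$. The successors of $\tau_q(v)$ lie in
$Z$, so this choice does not lower $r_\star$. As $v\in B$, property~(a) forces
$r_\star(v)=\infty$. Thus $r_\star$ is infinite on all of $Z$.
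\end{proof}

\head{Certificates.}
We return to the game $G$. Let $I=Q\times S$ and $k=|I|\le n(d+1)$. A
\emph{vector} is a map $x:I\to\Ninf$, and it is \emph{initial} if
$x(\star,s_0)<\infty$. For vectors $x,x'$ and an observation $o$, write
$x\to_o x'$ if there is an action $a$ with the following property: conditions
(R1) and (R2) hold for every state $s$ with $\obs(s)=o$ and $x(\star,s)<\infty$
and for every $\mu\in\Delta(s,a)$. Here the ranks of $s$ are read from $x$ and
those of its successors from $x'$. That is, $\mu$ lowers (resp.\ raises) $r_q$ if
$x'(q,t)<x(q,s)$ (resp.\ $x'(q,t)>x(q,s)$) for some $t$ with $\mu(t)>0$.

A set $W$ of vectors is \emph{closed} if for all $x\in W$ and $o\in\Obs$ there is
$x'\in W$ with $x\to_o x'$. A \emph{certificate} is a finite closed set that
contains an initial vector.

\begin{theorem}[Certificates]\label{thm:cert}
If player~1 has a finite-memory winning strategy, then there is a certificate.
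Conversely, every certificate $W$ yields a winning strategy with memory set $W$.
\end{theorem}

\begin{proof}
Let $\sigma$ be winning. By Lemma~\ref{lem:key}, the MDP $G_\sigma$ has a ranking
in which $(s_0,m_0)$ is live. Put $x_m(q,s)=r_q(s,m)$. Then $x_{m_0}$ is initial,
and the action $\act(m,o)$ witnesses $x_m\to_o x_{\upd(m,o)}$. So
$\{x_m\mid m\in M\}$ is a certificate.

Given a certificate $W$, let $M=W$ and let $m_0\in W$ be initial. For each
$x\in W$ and $o\in\Obs$, let $\upd(x,o)$ be some $x'\in W$ with $x\to_o x'$, and
let $\act(x,o)$ be a witnessing action. Then $r_q(s,x)=x(q,s)$ is a ranking of
$G_\sigma$ in which $(s_0,m_0)$ is live, so $\sigma$ is winning by
Lemma~\ref{lem:key}.
\end{proof}

\section{Solving the Certificate Problem}\label{sec:solve}

We now shrink an arbitrary certificate, and then derive the main theorem. We need
just one property of the relations $\to_o$. Conditions (R1) and (R2) are built by
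conjunction and disjunction from comparisons $x'(j)\le x(i)$ and $x'(j)<x(i)$.
Hence:
\begin{description}
\item[(P)] Suppose that $x\to_o x'$, that $y$ is infinite in the same coordinates
as $x$, and that for all $i,j\in I$,
\[
x'(j)\le x(i)\ \Rightarrow\ y'(j)\le y(i)
\qquad\text{and}\qquad
x'(j)<x(i)\ \Rightarrow\ y'(j)<y(i).
\]
Then $y\to_o y'$.
\end{description}

\subsection{Basic definitions}

Fix a certificate $W$. Let $\Val(x)$ be the set of finite entries of a vector
$x$.

\head{Records.}
A \emph{record} is a pair $(x,L)$, where $x\in W$ and $L$ lists $\Val(x)$ in some
order, without repetition. Two records are \emph{similar} if an increasing
bijection $\varphi$ between their sets of finite entries turns one into the
other, when applied to each entry of the vector and of the list (with
$\varphi(\infty)=\infty$). Renaming the finite entries $0,1,2,\dots$ in
increasing order shows that there are at most
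\[
K=(k+1)^k\cdot k!
\]
similarity classes. In each class, choose a record with the lexicographically
least list and call it the \emph{leader} of the class.

\head{Updating a leader.}
For each leader $\rho=(x,L)$ and each observation $o$, fix $x'\in W$ with
$x\to_o x'$. For $u\in\Nat$, let $\lfloor u\rfloor$ be the largest element of
$\Val(x')$ that is at most $u$, if there is one. Build a list $L'$ from $L$ as
follows.
\begin{enumerate}
\item Replace each entry $u$ by $\lfloor u\rfloor$, or delete it if
$\lfloor u\rfloor$ is undefined.
\item Delete each entry that equals an earlier one.
\item Append the missing elements of $\Val(x')$ in increasing order.
\end{enumerate}
For example, if $L=(7,3,9,6)$ and $\Val(x')=\{1,3,6,8\}$, then rounding gives
$(6,3,8,6)$, and $L'=(6,3,8,1)$. Let $\rho\cdot o$ be the leader similar to
$(x',L')$, and let $\varphi$ be the increasing bijection with
$\rho\cdot o=(\varphi\circ x',\varphi(L'))$. By the choice of leaders,
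\begin{equation}\label{eq:lex}
\varphi(L')\lex L'.
\end{equation}

\head{The comparison graph.}
The directed multigraph $H$ has a node $(\rho,u)$ for each leader $\rho=(x,L)$
and each $u\in\Val(x)$. For each observation $o$, with $x'$ and $\varphi$ as
above, and for each $u'\in\Val(x')$ with $u'\le u$, it has an edge
\[
(\rho,u)\longrightarrow(\rho\cdot o,\varphi(u')).
\]
The edge is \emph{strict} if $u'<u$. Thus $H$ has at most $kK$ nodes, and its
edges are the comparisons that (P) asks us to preserve.

\subsection{Small certificates}

\begin{lemma}\label{lem:cycle}
No cycle of $H$ contains a strict edge.
\end{lemma}

\begin{proof}
Otherwise, repeat the cycle forever to obtain a path
$(\rho_0,u_0),(\rho_1,u_1),\dots$ whose first edge is strict. Let $L_t$ be the
list of $\rho_t$, and let $L'_t$, $\lfloor\cdot\rfloor_t$, $\varphi_t$, and
$u'_t$ be the objects that define the edge leaving $(\rho_t,u_t)$. All of these
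are periodic in $t$, and
\[
u'_t\le u_t,\qquad u_{t+1}=\varphi_t(u'_t),\qquad L_{t+1}=\varphi_t(L'_t).
\]
We follow the entry $u_1$ through the lists, by setting $w_1=u_1$ and
$w_{t+1}=\varphi_t(\lfloor w_t\rfloor_t)$. By induction $w_t$ is defined and
$w_t\ge u_t$: from $w_t\ge u_t\ge u'_t$ we get $\lfloor w_t\rfloor_t\ge u'_t$,
and $\varphi_t$ is increasing.

\head{The sequence $w_t$ becomes constant.}
Suppose that $w_t$ has position $j$ in $L_t$. The position of $w_{t+1}$ in
$L_{t+1}$ is that of $\lfloor w_t\rfloor_t$ in $L'_t$. It is at most $j$, and it
equals $j$ only if none of the first $j$ entries of $L_t$ is deleted. So the
position is eventually a constant $j$, and from then on the first $j$ entries are
only rounded down. Let $P_t$ and $P'_t$ be the prefixes of length $j$ of $L_t$
and $L'_t$. By~\eqref{eq:lex}, for all large $t$,
\[
P_{t+1}\lex P'_t\lex P_t .
\]
By periodicity all these prefixes are equal. Let $b$ be their last entry. Then
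$w_t=b$ and $\varphi_t(b)=b$ for all large $t$.

\head{The sequence $w_t$ stays below $b$.}
For large $t$ we have $u_t\le w_t=b$ and $\varphi_t(b)=b$. By periodicity,
$u_t\le b$ and $\varphi_t(b)=b$ hold for all $t$. The first edge is strict, so
$u'_0<u_0\le b$, and hence $w_1=\varphi_0(u'_0)<b$. If $w_t<b$, then
$\lfloor w_t\rfloor_t<b$, and hence $w_{t+1}<\varphi_t(b)=b$. Thus $w_t<b$ for
all $t\ge1$, a contradiction.
\end{proof}

\begin{theorem}[Small certificates]\label{thm:small}
If there is a certificate, then there is one with at most $K$ vectors, all of
whose finite entries are at most $kK$.
\end{theorem}

\begin{proof}
For a node $\alpha$ of $H$, let $c(\alpha)\le kK$ be the number of nodes
reachable from $\alpha$, including $\alpha$ itself. The function $c$ does not
increase along any edge, and by Lemma~\ref{lem:cycle} it decreases along every
strict edge. For each leader $\rho=(x,L)$ define a vector $y_\rho$ by
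\[
y_\rho(i)=c(\rho,x(i))\ \text{ if } x(i)<\infty,
\qquad y_\rho(i)=\infty\ \text{ otherwise.}
\]
Let $o$ be an observation, and let $x'$ be the vector fixed for $\rho$ and $o$.
We check that (P) applies with $y=y_\rho$ and $y'=y_{\rho\cdot o}$. These vectors
are infinite in the same coordinates as $x$ and $x'$ respectively, which settles
the comparisons with $x(i)=\infty$. If $x'(j)\le x(i)<\infty$, then $H$ has an
edge from $(\rho,x(i))$ to $(\rho\cdot o,\varphi(x'(j)))$, and it is strict if
$x'(j)<x(i)$. The values of $c$ at its two ends are $y(i)$ and $y'(j)$. So the
comparison is preserved, and $y_\rho\to_o y_{\rho\cdot o}$.

The set of all $y_\rho$ is therefore closed. If $x\in W$ is initial and $\rho$ is
the leader similar to some record $(x,L)$, then $y_\rho$ is initial.
\end{proof}

\subsection{Solution of the qualitative-analysis problems}

\begin{theorem}\label{thm:main}
It is EXPTIME-complete to decide whether player~1 has a finite-memory almost-sure
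(resp.\ positive) winning strategy in a partial-observation stochastic parity
game $G$. With $n$ states and $d$ priorities, the problem is solvable in time
$2^{O(n^2d^2\log n)}\cdot|G|^{O(1)}$. If such a strategy exists, then there is
one with $2^{O(nd\log n)}$ memory values.
\end{theorem}

\begin{proof}
\emph{Memory.} By Theorems~\ref{thm:cert} and~\ref{thm:small}, $K$ memory values
suffice, and $K=2^{O(nd\log n)}$ because $k\le n(d+1)$ and $d\le n$.

\head{Algorithm.}
Start from the set $D$ of all vectors with entries in
$\{0,\dots,kK\}\cup\{\infty\}$. While some remaining vector $x$ has an
observation $o$ with no remaining $x'$ such that $x\to_o x'$, delete $x$. The
final set is closed. It contains every closed subset of $D$, because no element
of such a subset can be the first of that subset to be deleted. By
Theorems~\ref{thm:cert} and~\ref{thm:small}, player~1 has a finite-memory winning
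strategy if and only if an initial vector remains. We have
$|D|=(kK+2)^k=2^{O(n^2d^2\log n)}$, and each test $x\to_o x'$ takes time
polynomial in $|G|$. The time bound follows.

\head{Hardness.}
We use the following known result~\cite{Reif84,BD08}. For games in which all
distributions are Dirac, it is EXPTIME-hard to decide whether player~1 has an
observation-based strategy all of whose plays avoid a given set $F$ of states;
and if she has such a strategy, then she has one with finite memory. Make the
states of $F$ absorbing with priority~$1$, and give all other states
priority~$0$. A strategy that always avoids $F$ wins with probability~$1$.
Against any other strategy, player~2 can force a play into $F$, so it wins with
probability~$0$. Hence both modes are EXPTIME-hard. The same holds in the
turn-based model of Remark~\ref{rem:model}: split each round into three steps and
give the intermediate states a dummy observation.
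\end{proof}

\begin{remark}
As in~\cite{CDNV14}, the memory bound assumes that some \emph{finite-memory}
strategy wins. This assumption cannot be dropped, since the unrestricted problems
are undecidable~\cite{BBG08}. Exponential memory is known to be necessary, even
without player~2~\cite{CDH10}. The extension to randomized strategies noted
in~\cite{CDNV14} rests on a separate polynomial reduction to pure
strategies~\cite{CD12,NV13}, and combines with Theorem~\ref{thm:main} in the same
way.
\end{remark}

\end{document}
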